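# Welfare Undominated Redistribution Beyond Linearity, Anonymity and Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** For auctions of identical units with unit demand, Apt, Conitzer, Guo and Markakis classified the anonymous, linear Groves mechanisms that no Groves mechanism welfare dominates. We extend this classification in three ways. We drop anonymity. We allow arbitrary continuous functions of the ranked bids in place of linear ones. We also determine which of the resulting mechanisms remain undominated against all strategy-proof mechanisms, including randomized and inefficient ones. Exactly one anonymous mechanism in the class passes this last test: the Bailey–Cavallo mechanism.

## 1. Model and previous results

There are agents $N=\{1,\dots,n\}$ and $m$ identical units, where $1\le m<n$. Agent $i$ wants one unit and values it at $\theta_i\in I=[L,U]$, where $0\le L<U$. Write $\theta_{(1)}\ge\dots\ge\theta_{(n)}$ for the sorted bids, and set $\theta_{(0)}=U$, $\theta_{(n+1)}=L$. Agent $i$'s *threshold* $p_i$ is the $m$-th highest bid in $\theta_{-i}$. An *$i$-line* is the set of profiles obtained by fixing $\theta_{-i}$ and varying $\theta_i$.

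A mechanism consists of Borel allocation probabilities $x_i(\theta)\in[0,1]$ with $\sum_i x_i\le m$, and utilities $u_i(\theta)$. Agent $i$ pays $\theta_ix_i-u_i$. By Myerson's characterization [10], the mechanism is *strategy-proof* if and only if, on every $i$-line, $x_i$ is nondecreasing and $u_i$ is an indefinite integral of $x_i$. It is *feasible* if $\sum_i u_i\le\sum_i\theta_ix_i$ everywhere. As in [1], individual rationality is not required. The *loss* of the mechanism is
$$s(\theta)=\theta_{(1)}+\dots+\theta_{(m)}-\sum_i u_i(\theta).$$

A mechanism with loss $s'$ *welfare dominates* one with loss $s$ if $s'\le s$ and $s'\ne s$. It *individually dominates* it if $u_i'\ge u_i$ for all $i$ and $u'\ne u$. Competing mechanisms are always required to be feasible.

A *Groves mechanism* allocates efficiently and has $u_i=(\theta_i-p_i)^++r_i(\theta_{-i})$, for arbitrary *rebates* $r_i$. Its loss equals its budget surplus:
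$$s(\theta)=m\theta_{(m+1)}-\sum_i r_i(\theta_{-i}).$$
It is *anonymous* if all the $r_i$ are the same symmetric function. Tie-breaking does not affect utilities, so we use the efficient rule $x^*$ that splits ties equally. Put
$$K=m\binom{n-1}{m}.$$

**The best previous classification.** Apt, Conitzer, Guo and Markakis [1], and the journal version [2], consider anonymous rebates that are affine in the sorted bids of the others. They prove that such a mechanism is welfare undominated among Groves mechanisms exactly when it is one of the OEL mechanisms of Guo and Conitzer [3]. These have losses
$$\frac{K}{\binom nk}\bigl(\theta_{(k)}-\theta_{(k+1)}\bigr),\qquad 0\le k\le n,\quad k-m\text{ odd}.$$
The case $k=m+1$ is the Bailey–Cavallo mechanism (BC) [4, 5].

Sacrificing efficiency is known to improve worst-case welfare [6]. For a single object, Athanasiou [7] and Sprumont [8] study anonymous mechanisms outside the Groves class under agent-by-agent Pareto dominance. Guo's recent work [9] concerns worst-case ratios for public projects. I know of no earlier classification of nonlinear or non-anonymous welfare undominated rebates in this model, and no earlier proof that BC is welfare undominated outside the Groves class.

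## 2. New results

Call a function on $I^\ell$ *rank-separable* if it is continuous and, on each cone $\theta_{\sigma(1)}\ge\dots\ge\theta_{\sigma(\ell)}$, is a sum of functions of one coordinate. The summands may depend on the cone.

Rank-separable rebates give a rank-separable loss. Examples include all the rebates classified in [1, 2]. More generally, each agent may receive her own sum of arbitrary continuous functions of order statistics of arbitrary groups of other agents.

For $S\subseteq N$, define the *gap*
$$G_S(\theta)=\{t\in(L,U):\ \theta_j<t<\theta_i\text{ for all }i\in S,\ j\notin S\}.$$
In particular, $G_\emptyset=(\theta_{(1)},U)$ and $G_N=(L,\theta_{(n)})$. A *family* $\mu=(\mu_S)_{S\subseteq N}$ consists of finite, nonnegative, atomless Borel measures on $I$. Put
$$s_\mu(\theta)=\sum_S\mu_S(G_S(\theta)),\qquad \varepsilon_S=(-1)^{|S|-m-1}.$$
With $\lambda$ denoting Lebesgue measure, call $\mu$

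- *balanced* if $\sum_S\varepsilon_S\mu_S=K\lambda$;
- *ordered* if $\mu_S(c,U)\,\mu_T(L,c)=0$ whenever $S\subsetneq T$ and $c\in I$. Equivalently, the support of $\mu_S$ lies weakly to the left of that of $\mu_T$.

**Theorem 1.** Every balanced family $\mu$ gives the loss $s_\mu$ of a feasible Groves mechanism with rank-separable rebates. Moreover, a feasible Groves mechanism with rank-separable loss $s$ is:

**(a)** individually undominated among Groves mechanisms if and only if $s=s_\mu$ for a balanced, ordered $\mu$;

**(b)** welfare undominated among Groves mechanisms if and only if $s=s_\mu$ for a balanced, ordered $\mu$ with $\mu_S=0$ whenever $|S|-m$ is even;

**(c)** welfare undominated among all strategy-proof mechanisms if and only if $s=s_\mu$ for a balanced $\mu$ with $\mu_S=0$ whenever $|S|\ne m+1$.

For the anonymous case, take cut points $L=\tau_0\le\tau_1\le\dots\le\tau_{n+1}=U$. Call $k$ *active* if $\tau_k<\tau_{k+1}$, and require $k-m$ to be odd for every active $k$. Define
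$$s_\tau(\theta)=\sum_{k=0}^n\frac K{\binom nk}\,\lambda\bigl([\theta_{(k+1)},\theta_{(k)}]\cap[\tau_k,\tau_{k+1}]\bigr).$$
The admissible vectors $\tau$ form a simplex whose vertices are the OEL mechanisms.

**Theorem 2.** Consider feasible anonymous Groves mechanisms with rank-separable loss.

**(a)** Those welfare undominated among Groves mechanisms are exactly those with loss $s_\tau$ for some $\tau$. Every $\tau$ occurs.

**(b)** If some active $k$ is less than $m$, then a strategy-proof mechanism welfare dominates $s_\tau$, strictly on an open set. Otherwise, every feasible strategy-proof mechanism with loss $s'\le s_\tau$ has $s'=s_\tau$ almost everywhere.

**(c)** BC is welfare undominated among all strategy-proof mechanisms, and it is the only member of this class that is.

Thus the OEL mechanisms with $k<m$ can be improved on an open set, those with $k\ge m+3$ only on a null set, and BC not at all.

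Section 7 gives further consequences, including an exactly optimal mechanism in expectation when $n$ is even and $m$ is odd. Section 8 shows that the explicit classification needs rank-separability, and gives a criterion for undominance that does not.

## 3. Preliminaries

Let $\mathcal R$ be the space of functions $\sum_i r_i(\theta_{-i})$. A feasible Groves loss $s$ is welfare undominated among Groves mechanisms exactly when
$$g\in\mathcal R,\quad 0\le g\le s\quad\Longrightarrow\quad g=0.$$

The mechanism is individually undominated exactly when $s$ has infimum zero on every line [2]. Indeed, a positive infimum on an $i$-line can be added to $i$'s rebate there. Conversely, if no rebate falls, any increase of a rebate is a lower bound for $s$ on the corresponding line.

Given profiles $\theta,\theta'$, let $\theta^A$ agree with $\theta'$ on $A$ and with $\theta$ elsewhere. Every $g\in\mathcal R$ satisfies the classical box identity (cf. Walker [11]):
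$$\sum_{A\subseteq N}(-1)^{|A|}g(\theta^A)=0.\tag{1}$$
This holds because the terms involving $r_i$ cancel in the pairs $A$, $A\cup\{i\}$ with $i\notin A$.

Let $t_S$ be the profile equal to $t$ on $S$ and to $L$ elsewhere. By (1), every Groves loss satisfies
$$\sum_S\varepsilon_S\,s(t_S)=m(t-L)\sum_{k>m}(-1)^{k-m-1}\binom nk=K(t-L).\tag{2}$$

**Lemma 3.** The function $s_\mu$ is a Groves loss if and only if $\mu$ is balanced. The rebates can then be chosen rank-separable.

*Proof.* We have $s_\mu(t_S)=\mu_S(L,t)+\mu_\emptyset(t,U)$ and $\sum_S\varepsilon_S=0$. So (2) forces balance.

Conversely, suppose $\mu$ is balanced. Let $\mu^0_S=m\lambda$ for $|S|>m$, and $\mu_S^0=0$ otherwise. This family is balanced, and $s_{\mu^0}=m\theta_{(m+1)}-mL$.

Write $b_i=\mathbf 1\{\theta_i>t\}$. Except at finitely many $t$, the indicator of $G_S(\theta)$ is $\prod_{i\in S}b_i\prod_{j\notin S}(1-b_j)$. Expanding gives
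$$m\theta_{(m+1)}-s_\mu(\theta)=mL+\sum_{A\subseteq N}\nu_A\bigl(L,\min_{i\in A}\theta_i\bigr),\qquad
\nu_A=\sum_{S\subseteq A}(-1)^{|A\setminus S|}(\mu_S^0-\mu_S),$$
where the empty minimum is $U$. Both families are balanced, so $\nu_N=0$. Assign each remaining term to the rebate of an agent outside $A$, and the constant to any agent. ∎

**Lemma 4.** If $\mu$ is ordered, the zeros of $s_\mu$ on each line form a nonempty interval.

*Proof.* At any profile, the sets with nonempty gaps form a chain, and larger sets have gaps further to the left. Since $\mu$ is ordered, at most one term of $s_\mu$ is positive.

On an $i$-line write $s_\mu=s^-+s^+$, where $s^-$ collects the terms with $i\notin S$ and $s^+$ those with $i\in S$. Both are continuous. The function $s^-$ is nonincreasing and vanishes at $U$, while $s^+$ is nondecreasing and vanishes at $L$. So they are equal somewhere. Their product is zero, so both vanish there. By monotonicity, their common zeros form an interval. ∎

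## 4. Proof of Theorem 1(a)

Lemma 4 gives sufficiency. For necessity, let $s\ge0$ be a rank-separable Groves loss with a zero on every line. Put $F_S(t)=s(t_S)$.

If $S_j$ is the set of the first $j$ agents in a decreasing ordering of $\theta$, separability on that cone gives
$$
\begin{aligned}
s(\theta)&=s(L,\dots,L)+\sum_{j=1}^n\bigl[F_{S_j}(\theta_{(j)})-F_{S_{j-1}}(\theta_{(j)})\bigr]\\
&=F_N(\theta_{(n)})+\sum_{j=1}^{n-1}\bigl[F_{S_j}(\theta_{(j)})-F_{S_j}(\theta_{(j+1)})\bigr].
\end{aligned}\tag{3}
$$
With coordinatewise minimum and maximum, it also gives
$$s(\theta)+F_N(t)=s(\theta\wedge t)+s(\theta\vee t).\tag{4}$$

**Step 1: a common minimum.** Define the continuous functions
$$
\begin{aligned}
\alpha_S(t)&=\min\{s(\theta):\theta_i=t\text{ on }S,\ \theta_j\le t\text{ off }S\},\\
\beta_S(t)&=\min\{s(\theta):\theta_i\ge t\text{ on }S,\ \theta_j=t\text{ off }S\}.
\end{aligned}
$$
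For $S\subseteq T$ we have $0\le\alpha_S\le\alpha_T\le F_N$. Applying (4) to the profile assembled from the two minimizers gives $\alpha_S+\beta_S\ge F_N$.

Fix $t$ with $F_N(t)>0$. The $i$-line on which all others bid $t$ contains a zero. So for each $i$, either $\beta_{\{i\}}(t)=0$ or $\alpha_{N\setminus\{i\}}(t)=0$.

Suppose $\beta_{\{i\}}(t)=0$ for some $i$. Then $\alpha_{\{i\}}(t)=F_N(t)$. For each $j\ne i$ this gives $\alpha_{N\setminus\{j\}}(t)>0$, and hence $\beta_{\{j\}}(t)=0$. Therefore $\alpha_S(t)=F_N(t)$ for all nonempty $S$. If there is no such $i$, then $\alpha_S(t)=0$ for all $S\ne N$.

When $F_N(t)=0$, all the $\alpha_S(t)$ vanish. Hence the functions $\alpha_S$ with $\emptyset\ne S\ne N$ all equal one continuous function $\alpha$. With $\beta=F_N-\alpha$, we have $\alpha,\beta\ge0$ and $\alpha\beta=0$.

**Step 2: measures for nonempty proper $S$.** Let $a<b$. Take a minimizer for $\alpha_S(a)$ and raise the bids in $S$ to $b$. By (3), the loss changes by $F_S(b)-F_S(a)$. Hence
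$$\alpha(b)\le\alpha(a)+F_S(b)-F_S(a).$$
So $F_S-\alpha$ is continuous and nondecreasing. Let $\mu_S$ be its Stieltjes measure. Then (3) becomes
$$s(\theta)=\alpha(\theta_{(1)})+\beta(\theta_{(n)})+\sum_{\emptyset\ne S\ne N}\mu_S(G_S(\theta)),\tag{5}$$
and every term is nonnegative.

**Step 3: the two end terms.** Let $J$ be a component of $\{\alpha>0\}$, and let $t\in J$. If the highest bid in $\theta_{-i}$ is $t$, then (5) shows that every zero on that $i$-line has $\theta_i>t$. We use this twice.

- Let all others bid $t$. We obtain $z>t$ with $\alpha(z)=0$ and $\mu_{\{i\}}(t,z)=0$.
- Let $T\ne N$, $|T|\ge2$ and $i\in T$. Put bids $t$ on $T\setminus\{i\}$ and $L$ outside $T$. We obtain $\mu_T(L,t)=0$.

Thus $\alpha$ vanishes at the right endpoint of $J$, and $\mu_S(J)=0$ for every nonempty proper $S$. Also $\beta=0$ on $J$. So $F_S-\alpha$ is constant on $J$ for every $S\ne\emptyset$, while $F_\emptyset$ is constant.

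By (2), $-\varepsilon_\emptyset\alpha(t)=Kt+\text{const}$ on $J$. A positive affine function that vanishes at the right endpoint cannot also vanish at the left endpoint. Hence $J=[L,b)$ for some $b$, and $\alpha$ decreases on $J$. It follows that $\alpha$ is nonincreasing on $I$, with $\alpha(U)=0$.

Now let $J$ be a component of $\{\beta>0\}$ and $t\in J$. If the lowest bid in $\theta_{-i}$ is $t$, every zero on the line has $\theta_i<t$.

- Letting all others bid $t$ gives $z<t$ with $\beta(z)=0$ and $\mu_{N\setminus\{i\}}(z,t)=0$.
- Let $T\ne\emptyset$, $|N\setminus T|\ge2$ and $i\notin T$. Bids $U$ on $T$ and $t$ on the remaining agents other than $i$ give $\mu_T(t,U)=0$.

So $\beta$ vanishes at the left endpoint of $J$, and every $F_S$ with $S\ne N$ is constant on $J$. By (2), $\varepsilon_N\beta(t)=Kt+\text{const}$ there. As before, $\beta$ is nondecreasing on $I$, with $\beta(L)=0$.

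Define $\mu_\emptyset(t,U)=\alpha(t)$ and $\mu_N(L,t)=\beta(t)$. Then $s=s_\mu$ by (5), and $\mu$ is balanced by Lemma 3.

**Step 4: $\mu$ is ordered.** Let $S\subsetneq T$, $i\in T\setminus S$ and $c\in I$. Let the agents other than $i$ bid $U$ on $S$, $c$ on $T\setminus S$, and $L$ outside $T$. If $\theta_i\le c$, then $s\ge\mu_S(c,U)$. If $\theta_i\ge c$, then $s\ge\mu_T(L,c)$. The line contains a zero, so one of these masses is zero. ∎

## 5. Proofs of Theorems 1(b) and 2(a)

**Necessity in 1(b).** A welfare undominated mechanism is individually undominated, so $s=s_\mu$ with $\mu$ balanced and ordered. Balance gives
$$\mu^+:=\sum_{\varepsilon_S=1}\mu_S\ \ge\ K\lambda.$$
Let $h=d(K\lambda)/d\mu^+\in[0,1]$. Put $\mu'_S=h\mu_S$ if $\varepsilon_S=1$, and $\mu'_S=0$ otherwise. Then $\mu'$ is balanced and $0\le s_{\mu'}\le s_\mu$. If $\mu_T\ne0$ for some $T$ with $\varepsilon_T=-1$, the second inequality is strict at the profile $U_T$. By Lemma 3, this contradicts undominance.

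**Sufficiency in 1(b).** Let $g\in\mathcal R$ satisfy $0\le g\le s_\mu$, and fix $\theta$ with $s_\mu(\theta)>0$. Choose $S$ with $G_S(\theta)=(a,b)$ and $\mu_S(a,b)>0$. Let $\theta'$ equal $a$ on $S$ and $b$ outside $S$.

At the profile $\theta^A$, consider the set of agents bidding above a level $t\in(L,U)$.

- For $t>b$, it is a proper subset of $S$. Since $\mu$ is ordered, its measure gives no mass to $(b,U)$.
- For $t<a$, it is a proper superset of $S$. Its measure gives no mass to $(L,a)$.
- For $a<t<b$, it is the symmetric difference $S\triangle A$.

Hence $s_\mu(\theta^A)=\mu_{S\triangle A}(a,b)$. By the parity condition, this is zero whenever $|A|$ is odd. So (1) reduces to $\sum_{|A|\text{ even}}g(\theta^A)=0$. All terms are nonnegative, and therefore $g(\theta)=0$. ∎

**Proof of 2(a).** If $s$ is symmetric, the measures constructed in Section 4 depend only on $k=|S|$. Denote them by $\mu_k$. Undominance forces $\mu_k=0$ for even $k-m$, as just shown. Also $\sum_k\binom nk\mu_k=K\lambda$, and the supports are arranged from left to right as $k$ increases. So $\mu_k$ is $K/\binom nk$ times Lebesgue measure on an interval $[\tau_k,\tau_{k+1}]$, which means $s=s_\tau$.

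Conversely, these measures satisfy 1(b). Averaging the rebates from Lemma 3 over all relabelings of the agents makes them anonymous without changing $s_\tau$. ∎

## 6. Competitors outside the Groves class

### 6.1 Two improvements

Consider a Groves mechanism with loss $s_\mu$, and a set $S$ with $\mu_S\ne0$. Put $\varphi(\theta)=\mu_S(G_S(\theta))\le s_\mu(\theta)$. Choose $\delta>0$ with $2\delta U\le1$ and $\delta\varphi\le1/n$ everywhere.

**Case $|S|<m$.** We occasionally withhold a unit, an idea used in [6]. Fix $i\notin S$, so that $\varphi$ is nonincreasing in $\theta_i$. Replace $x_i^*$ by $(1-\delta\varphi)x_i^*$, and increase $u_i$ by
$$\delta\int_{\max(\theta_i,p_i)}^U\varphi(t,\theta_{-i})\,dt.$$
Leave the other agents unchanged. The new mechanism is strategy-proof.

The utility gain and the lost allocation value are each at most $\delta U\varphi(\theta)$. So the budget surplus is at least $s_\mu-2\delta U\varphi\ge0$. The gain is continuous, and at $U_S$ it equals $\delta\int_L^U\mu_S(t,U)\,dt>0$. The improvement is therefore strict on an open set.

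**Case $|S|\ge m+2$.** Fix $i\in S$, so that $\varphi$ is nondecreasing in $\theta_i$. Modify only the $i$-lines on which the $m$-th and $(m+1)$-th highest other bids coincide. Call their common value $p$. For $\theta_i<p$, transfer probability $\delta\varphi(\theta)$ to $i$ from the lowest-indexed agent $j$ who bids $p$. This is possible because $x_j^*\ge1/n$. Along the line, increase $u_i$ by
$$\delta\int_L^{\min(\theta_i,p)}\varphi(t,\theta_{-i})\,dt,$$
and keep all other utilities unchanged.

Agent $i$'s allocation is still nondecreasing, since $x_i^*\ge1/n$ at $\theta_i=p$. Agent $j$'s allocation changes only where $\theta_j=p_j$, which affects neither its monotonicity nor its integral. So the new mechanism is strategy-proof.

Again the gain and the lost allocation value are each at most $\delta U\varphi(\theta)$, so the mechanism is feasible. At $U_S$ the gain is $\delta\int_L^U\mu_S(L,t)\,dt>0$.

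Theorem 1(b) already excludes $|S|=m$. We have therefore proved necessity in Theorem 1(c) and the first assertion of Theorem 2(b).

### 6.2 Utilities of a competitor

Let $(x,u)$ be feasible and strategy-proof, with loss $s'\le s_\tau$. Put $E=s_\tau-s'\ge0$. As in [1], average the competitor over all relabelings of the agents. This preserves feasibility and strategy-proofness. If the averaged $E$ vanishes everywhere, or almost everywhere, so does the original $E$. We may thus assume that $(x,u)$ treats the agents symmetrically.

Let $u^\tau$ be the utilities of an anonymous Groves mechanism with loss $s_\tau$. Set
$$D_i=u_i-u_i^\tau,\qquad d_i=x_i-\mathbf 1\{\theta_i>p_i\}.$$
Then $E=\sum_iD_i$, and $D_i$ is an indefinite integral of $d_i$ on every $i$-line.

Wherever $s_\tau=0$, feasibility forces $E=0$ and an efficient allocation. At such a profile, $d_i=0$ unless $\theta_i=p_i$.

**Lemma 5.** If $s_\tau(\theta)=0$, then $D_i(\theta)=0$ for every $i$.

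*Proof.* By Lemma 4, the zeros of $s_\tau$ on the line $\theta_{-i}=y$ form a nonempty interval. On it, $d_i=0$ almost everywhere, so $D_i$ has a constant value $\rho(y)$. The function $\rho$ is symmetric and independent of $i$, and
$$\sum_i\rho(\theta_{-i})=0\quad\text{whenever }s_\tau(\theta)=0.\tag{6}$$
We show that $\rho=0$.

For $y\in I^{n-1}$ and $z\in I$, let $a=\#\{j:y_j>z\}$ and $b=\#\{j:y_j\ge z\}$. Call $z$ a *pivot* for $y$ if $\tau_{a+1}\le z\le\tau_{b+1}$. Pivots have three properties.

1. *They exist.* Take the median $z$ of the $2n-1$ numbers $y_1,\dots,y_{n-1},\tau_1,\dots,\tau_n$, a generalized median in the sense of Moulin [12]. At least $a+1$ of these cut points are $\le z$, and at least $n-b$ are $\ge z$.
2. *A pivot satisfies $s_\tau(z,y)=0$.* Let $k$ bids of $(z,y)$ exceed $t$. If $t>z$, then $k\le a$, so $t>\tau_{k+1}$. If $t<z$, then $k\ge b+1$, so $t<\tau_k$.
3. *A pivot $z$ remains one when an entry of $y$ is replaced by $z$.* The number $a$ cannot increase, and $b$ cannot decrease.

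Induct on the number of entries of $y$ that differ from a pivot $z$, and apply (6) at $(z,y)$. Each agent bidding $z$ contributes $\rho(y)$, and there is at least one such agent. Every other agent contributes zero, by property 3 and induction. Hence $\rho(y)=0$. ∎

### 6.3 A weight that penalizes every misallocation

The next lemma adapts the virtual-utility calculation of Hartline and Roughgarden [13]. To handle the upper bound $U$, we use a correlated weight that rescales with the distance from the marginal bid to $U$.

Let $f(w)=(w+\tfrac14)^{-2}$. For a vector $\theta$ of more than $m$ bids in $I$, put $q=\theta_{(m+1)}$ and $B=U-q$, and define
$$\omega(\theta)=\prod_{j\le m}f\!\left(\frac{\theta_{(j)}-q}{B}\right)\exp\!\left(-\frac{8m+6}{B}\sum_{j>m}\theta_{(j)}\right),\qquad \pi(\theta)=\frac{B\,\omega(\theta)}5.$$
Set both to zero if $B=0$. They are bounded, nonnegative and Borel.

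**Lemma 6.** Fix all bids but one, with at most $m$ of the fixed bids equal to $U$. Regard $\omega,\pi$ as functions of the remaining bid $t$. Let $p$ be the $m$-th highest fixed bid, and let $L\le a\le p$. For a nondecreasing $\xi:[a,U]\to[0,1]$, put $d(t)=\xi(t)-\mathbf 1\{t>p\}$ and $D(t)=\int_a^td$. Then
$$\int_a^U(\pi d-\omega D)\,dt\ge0,$$
with equality only if $d=0$ almost everywhere.

*Proof.* Let $H(t)=\int_t^U\omega$. By Fubini's theorem, the integral equals
$$\int_a^p(\pi-H)\,\xi\,dt+\int_p^U(H-\pi)(1-\xi)\,dt.\tag{7}$$

*Above the threshold.* Suppose $p<U$. For $t\ge p$ we have $B=U-p$ and $\omega(t)=Cf(w)$, where $w=(t-p)/B$ and $C>0$ is constant. Direct integration gives
$$\frac{H-\pi}{CB}=\frac1{w+1/4}-\frac45-\frac1{5(w+1/4)^2}=\frac{w(3-4w)}{5(w+1/4)^2}.$$
This function is positive on $(0,3/4)$ and negative on $(3/4,1]$. Its integral over $[0,1]$ is $\ln5-36/25>0$. Hence
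$$\int_p^T(H-\pi)\,dt>0\qquad\text{for every }T\in(p,U].$$
The function $1-\xi$ is nonnegative and nonincreasing, so it is a mixture of indicators of initial intervals of $[p,U]$. Thus the second term of (7) is nonnegative, and is zero only if $\xi=1$ almost everywhere above $p$.

*Below the threshold.* The formula above and continuity show that $\pi-H\to0$ as $t\uparrow p$. This also holds when $p=U$, since then $B\to0$ and $\omega$ is bounded.

On $[a,p)$ the top $m$ bids are fixed, and $q$ is nondecreasing and 1-Lipschitz in $t$. Also $B>0$, so $\omega$ is positive and locally Lipschitz. Each argument of $f$ has derivative at most $1/B$ in absolute value, and $|(\log f)'|\le8$ on $[0,1]$. The quantity $B^{-1}\sum_{j>m}\theta_{(j)}$ has derivative at least $1/B$. So, almost everywhere,
$$(\log\omega)'\le\frac{8m-(8m+6)}B=-\frac6B.$$
Since $B'\le0$ and $H'=-\omega$, we obtain $(\pi-H)'\le-\omega/5<0$. Therefore $\pi>H$ on $[a,p)$. The first term of (7) is thus nonnegative, and is zero only if $\xi=0$ almost everywhere below $p$. ∎

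### 6.4 Completing Theorem 2(b)

Suppose every active $k$ exceeds $m$. Consider an $i$-line whose other bids $y$ are distinct and lie in $(L,U)$. Put $y_{(m+1)}=L$ if $n=m+1$.

The function $s^-$ from Lemma 4 vanishes for $\theta_i\ge y_{(m+1)}$, because all its nonzero terms have $|S|\ge m+1$ and $i\notin S$. Since $s^+$ is nondecreasing, the line has a zero $z\le y_{(m+1)}<p_i$.

At this zero, $x_i=0$ by efficiency and $D_i=0$ by Lemma 5. Monotonicity gives $x_i=0$ below $z$. Hence, for almost every profile,
$$D_i(\theta)=\int_L^{\theta_i}d_i(t,\theta_{-i})\,dt.$$
When the bids are distinct, $\sum_id_i=\sum_ix_i-m\le0$. Therefore
$$\sum_i\int_{I^n}(\pi d_i-\omega D_i)=\int_{I^n}\Bigl(\pi\sum_id_i-\omega E\Bigr)\le0.$$
Lemma 6, applied line by line, forces every $d_i$ to vanish almost everywhere. So $E=0$ almost everywhere. ∎

### 6.5 BC cannot be improved at any profile

Now let $s_\tau$ be the loss of BC. Fix $\theta^0$ with $s_\tau(\theta^0)>0$. We must show that $E(\theta^0)=0$.

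Let $S$ be the set of the top $m+1$ agents at $\theta^0$, and let $a=\theta^0_{(m+2)}$. Freeze the bids outside $S$, and let $\theta_S$ range over $(a,U]^S$.

For $j\notin S$, raising $\theta_j$ to $b=\min_{i\in S}\theta_i$ reaches a zero of $s_\tau$. Since $b\le p_j$, we have $d_j\ge0$ along the way. Lemma 5 gives $D_j(\theta)\le0$. For $i\in S$, lowering $\theta_i$ to $a$ reaches a zero. Consequently,
$$D_i(\theta)=\int_a^{\theta_i}d_i(t,\theta_{-i})\,dt\quad(i\in S),\qquad \sum_{i\in S}D_i\ge E\ge0.\tag{8}$$
For $i\in S$, the threshold $p_i$ is the lowest other bid in $S$.

Call an $i$-line *clean* if $d_i=0$ almost everywhere on $(a,U)$. On a clean line, $D_i=0$ throughout $[a,U]$. By monotonicity, also $x_i=1$ at every $\theta_i>p_i$.

For nonempty $A\subseteq S$, let $\Theta_A$ be the slice in which $\theta_A$ ranges over $(a,U)^A$ and all other bids agree with $\theta^0$. Give it $|A|$-dimensional Lebesgue measure.

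**Claim.** For every $i\in A$, almost every $i$-line meeting $\Theta_A$ is clean.

We use downward induction on $|A|$. For each $j\in S\setminus A$, the claim for $A\cup\{j\}$ says that the $j$-line through almost every point of $\Theta_A$ is clean. (For $A=S$, nothing is assumed.) By (8), $\sum_{i\in A}D_i\ge0$ almost everywhere on $\Theta_A$.

We also have $\sum_{i\in A}d_i\le0$ almost everywhere on $\Theta_A$. To see this, discard the null set on which a bid in $A$ ties with another bid. Two cases remain.

- The lowest bid in $S$ does not belong to $A$. Then each $i\in A$ is above her threshold, so $d_i\le0$.
- The lowest bid in $S$ belongs to $A$. Then each $j\in S\setminus A$ is above her threshold and has $x_j=1$. So $\sum_{i\in A}x_i\le m-|S\setminus A|=|A|-1$, while exactly $|A|-1$ members of $A$ are above their thresholds.

Form $\omega$ and $\pi$ from the $m+1$ bids $\theta_S$. The two inequalities give
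$$\sum_{i\in A}\int_{\Theta_A}(\pi d_i-\omega D_i)\le0.$$
Lemma 6 applies on every line, because only $m$ bids of $\theta_S$ are fixed. Its equality case proves the claim.

Taking $A=\{i\}$ shows that the $i$-line through $\theta^0$ is clean for each $i\in S$. By (8), $E(\theta^0)=0$. So BC is welfare undominated among all strategy-proof mechanisms.

Finally, let $\mu$ be balanced and supported on sets of size $m+1$. The average of $s_\mu$ over all relabelings is the loss of BC. If a mechanism dominated $s_\mu$, its average would dominate BC, which is impossible. This proves sufficiency in Theorem 1(c).

If such an $s_\mu$ is symmetric, it equals the loss of BC. An anonymous rebate is determined by its loss, since the induction in Lemma 5 applies to the difference of two such rebates. This proves Theorem 2(c). ∎

## 7. Consequences

**Corollary 7 (linear rebates without anonymity).** A feasible Groves mechanism whose rebates are affine on each cone is welfare undominated among Groves mechanisms if and only if
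$$s=\sum_{S\in\mathcal F}a_S\,\lambda(G_S),\qquad a_S>0,\qquad \sum_{S\in\mathcal F} a_S=K,$$
where $\mathcal F$ is an antichain of sets with $|S|-m$ odd.

*Proof.* In Section 4, all the $F_S$ are now affine. The function $F_N$ is identically zero or positive on $(L,U)$, so continuity gives $\alpha\equiv0$ or $\alpha\equiv F_N$. Hence every $\mu_S$ is a multiple of $\lambda$. Such a family is ordered exactly when its nonzero members are indexed by an antichain. Now apply Section 5. ∎

**Corollary 8 (the two notions differ for continuous rebates).** For every $n\ge3$, some Groves mechanism with continuous piecewise linear rebates is individually undominated but welfare dominated among Groves mechanisms.

*Proof.* The sets $\{1\}$ and $\{2,3\}$ are incomparable and have opposite signs. Give measure $(K+1)\lambda$ to the one with $\varepsilon_S=1$, measure $\lambda$ to the other, and zero to all remaining sets. This family is balanced and ordered, and Lemma 3 supplies the rebates. Replacing the two measures by $K\lambda$ and $0$ gives a welfare improvement. ∎

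**Corollary 9 (an exact optimum in expectation).** Let $n$ be even and $m$ odd. Suppose the values are independent and, for some $c$, $\Pr(\theta_i<c)=\Pr(\theta_i>c)=1/2$ for all $i$. Then
$$s=K\bigl[(c-\theta_{(1)})^++(\theta_{(n)}-c)^+\bigr]$$
minimizes expected loss among all feasible Groves mechanisms with measurable loss.

*Proof.* This is $s_\tau$ with $\tau_1=\dots=\tau_n=c$. Put $\chi=\prod_i\operatorname{sign}(\theta_i-c)$. Since $n$ is even, $\chi s=s$.

Let $s'\ge0$ be another Groves loss with finite expectation. Take expectations in (1) for $g=s'-s$, drawing $\theta$ and $\theta'$ independently, conditioned on all bids being above $c$ and below $c$ respectively. This gives $\mathbb E[\chi g]=0$. Hence
$$\mathbb E s'\ge\mathbb E[\chi s']=\mathbb E[\chi s]=\mathbb E s.\qquad∎$$

For uniform values on $[0,1]$, this optimum is $K/((n+1)2^n)$. The OEL mechanism with index $k$ has expected loss $K/((n+1)\binom nk)$. So the new mechanism beats every OEL mechanism by a factor of at least $2^n/\binom n{n/2}\ge\sqrt n$.

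## 8. Without rank-separability

The list in Theorem 2(a) is incomplete if one assumes only continuity and anonymity.

**Example.** Let $n=3$ and $m=1$. Take any continuous $h$ with $0\le h(t)\le(U-t)/3$. Define a symmetric function $e$ by
$$e(a,b)=\max\{h(a)+h(b)-\tfrac23(a-b),\,-h(b)\}\qquad(a\ge b),$$
and subtract it from the BC rebate. For $a\ge b\ge c$, the loss is
$$s=\tfrac23(b-c)+e(a,b)+e(a,c)+e(b,c).$$
Bounding the first two $e$-terms by the second branch, and the last by the first branch, gives $s\ge0$. Note that $e(U,t)=-h(t)$ and $e(t,t)=2h(t)$. So $s(U,t,t)=0$ for all $t$. Moreover, for each $a\ge b$, either $s(U,a,b)=0$ or $s(a,b,b)=0$.

Suppose $g\in\mathcal R$ and $0\le g\le s$. After averaging, we may assume $g=\sum_i v(\theta_{-i})$ with $v$ symmetric. The equations $g(U,t,t)=0$ give $v(U,U)=0$ and
$$0\le g(U,U,t)=2v(U,t)=-v(t,t)=-\tfrac13g(t,t,t)\le0.$$
Thus $v(U,t)=v(t,t)=0$, and the other zeros of $s$ force $v=0$. So this mechanism is welfare undominated among Groves mechanisms. Its diagonal loss is $6h(t)$, whereas that of $s_\tau$ is $2(\tau_1-t)^+$.

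I do not obtain an explicit list for arbitrary rebates. Standard duality does give a criterion, which holds for arbitrary type sets and valuations.

**Proposition 10.** A Groves mechanism with budget surplus $s\ge0$ is welfare undominated among Groves mechanisms if and only if the following holds. For every profile $\theta$ and every $\eta>0$, there are finitely supported weights $P,Q\ge0$ on profiles, with equal sums on every line, such that $P(\theta)\ge1$ and $\sum Qs<\eta$.

*Proof.* If such weights exist and $g\in\mathcal R$ satisfies $0\le g\le s$, then $g(\theta)\le\sum Pg=\sum Qg<\eta$. So $g=0$.

Conversely, suppose no such weights exist for some $\theta$ and $\eta$. On a finite product of type sets containing $\theta$, maximize $g(\theta)$ subject to $g\in\mathcal R$ and $0\le g\le s$. The dual linear program minimizes $\sum Qs$ over weights $P,Q\ge0$ on that product with equal line sums and $P(\theta)\ge1$. So the optimum is at least $\eta$.

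Thus any finite set of box identities (1) can be satisfied together with $g(\theta)\ge\eta$ in the compact space $\prod_\zeta[0,s(\zeta)]$, where $\zeta$ ranges over all profiles. By compactness, some $g$ satisfies all these conditions at once. Fixing $\theta'$ in (1) expresses $g$ as a sum of functions that each omit a coordinate. Hence $g\in\mathcal R$, and $s-g$ is the surplus of a dominating mechanism. ∎

## References

1. K. R. Apt, V. Conitzer, M. Guo, E. Markakis. Welfare undominated Groves mechanisms. *WINE*, 2008. arXiv:0810.2865.
2. M. Guo, E. Markakis, K. R. Apt, V. Conitzer. Undominated Groves mechanisms. *Journal of Artificial Intelligence Research* 46 (2013), 129–163.
3. M. Guo, V. Conitzer. Optimal-in-expectation redistribution mechanisms. *AAMAS*, 2008; *Artificial Intelligence* 174 (2010).
4. M. J. Bailey. The demand revealing process: to distribute the surplus. *Public Choice* 91 (1997), 107–126.
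5. R. Cavallo. Optimal decision-making with minimal waste: strategyproof redistribution of VCG payments. *AAMAS*, 2006.
6. G. de Clippel, V. Naroditskiy, A. Greenwald. Destroy to save. *ACM EC*, 2009.
7. E. Athanasiou. A Solomonic solution to the problem of assigning a private indivisible good. *Games and Economic Behavior* 82 (2013), 369–387.
8. Y. Sprumont. Constrained-optimal strategy-proof assignment: beyond the Groves mechanisms. *Journal of Economic Theory* 148 (2013), 1102–1121.
9. M. Guo. Asymptotically optimal public project redistribution without bounded precision: a complex-analytic proof. arXiv:2610.10995, 2026.
10. R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981).
11. M. Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. *Econometrica* 48 (1980).
12. H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35 (1980).
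13. J. Hartline, T. Roughgarden. Optimal mechanism design and money burning. *STOC*, 2008.
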